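\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Cr}{\mathrm{Crys}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\comp}{\mathcal{C}\mathrm{omp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

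\begin{document}

\title{Derived de Rham and crystalline cohomology without flatness or Cartier type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt identified derived de Rham cohomology with crystalline cohomology for lci maps of flat $\Z/p^n$-schemes and, under a Cartier type hypothesis, for lci maps of flat log schemes. We prove a comparison theorem that assumes neither flatness nor Cartier type. Over a base with free log structure, the comparison map of an integral lci morphism has an inverse up to $q\pi^{p-1}$, where $\pi$ defines the boundary of the base and $q$ is a power of $p$ of size $O(n)$. The exponent $p-1$ is optimal, as is the order of growth of $q$ when $p$ is odd. Over any fs base, we give a necessary and sufficient condition for the comparison map of an lci morphism to be an isomorphism. In particular, we settle Bhatt's question of whether flatness can be dropped: for $n \geq 2$ and positive codimension, it can exactly in codimension one with $n<p$.
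\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two hypotheses in the comparison of derived de Rham cohomology with crystalline cohomology proven in \cite{Bha}. We describe them in \S\ref{ss:bg}, and say in \S\ref{ss:results} what happens when they are removed.

\subsection{Background}
\label{ss:bg}

Let $X \to S$ be a morphism of schemes, or of log schemes, over $\Z/p^n$. Its derived de Rham complex $\dR_{X/S}$ is obtained by applying the de Rham complex to a free simplicial resolution. The construction is due to Illusie \cite{Ill}, and its logarithmic form rests on Gabber's cotangent complex \cite[\S 8]{Ols}. Let $\Cr_{X/S} = \R u_*\calO$ be the complex on $X$ computing crystalline cohomology, with divided powers compatible with those of $p$. Bhatt constructed a natural map
\[ \comp: \dR_{X/S} \to \Cr_{X/S}. \]
He proved that it is an isomorphism when $X \to S$ is an lci map of \emph{flat} $\Z/p^n$-schemes \cite[Theorem 3.27]{Bha}. For flat log schemes, he proved the same for a strict regular immersion followed by a log smooth map \emph{of Cartier type} modulo $p$ \cite[Theorem 7.22]{Bha}. These results underlie his description of the period rings and his proof of the semistable comparison theorem.

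Bhatt suggested that flatness should be unnecessary \cite[Remark 3.28]{Bha}. On the other hand, he showed by an example that the Cartier type hypothesis cannot simply be erased \cite[Example 7.23]{Bha}. This hypothesis is restrictive. It excludes every regular model of a variety over a $p$-adic field whose special fibre has normal crossings and is not reduced. It also excludes the map whose crystalline cohomology is Kato's period ring $\widehat{A_{\mathrm{st}}}$ \cite[Remark 9.25]{Bha}.

\subsection{Results}
\label{ss:results}

Let $S = \Spec(A)$ be a $\Z/p^n$-scheme with the log structure given by an fs monoid $M \to A$, and let $X$ be an fs log scheme over $S$. We say that $X$ is \emph{lci of codimension $\leq c$} if it is locally cut out by a Koszul-regular sequence of length $\leq c$ in a log smooth $S$-scheme (Definition \ref{def:lci}). Our first result is that Bhatt's theorem survives the removal of both hypotheses, up to an explicit factor.

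\begin{theorem*}[see Theorem \ref{thm:main}]
Let $M = \N^r$, and let $\pi \in A$ be the image of $(1,\dots,1)$. Let $X \to S$ be integral and lci of codimension $\leq c$, and let $q \geq (p+1)cn$ be a power of $p$. Then $\comp$ has an inverse up to $q\pi^{p-1}$.
\end{theorem*}

Integrality is automatic for $r \leq 1$, and can be weakened to a Tor-independence condition. Ordinary schemes are the case $r=0$, $\pi=1$. For them the theorem says that the failure of flatness costs a factor of size $O(n)$, where the trivial bound is $p^n$. This order of growth is optimal for odd $p$ (Example \ref{ex:codim1}); we do not determine the best constant. The exponent $p-1$ is optimal for every $p$ (Example \ref{ex:kummer}).

We also determine when no factor is needed. Let $\Cr^0_{X/S}$ be crystalline cohomology formed with \emph{all} pd-thickenings, whether or not they are compatible with the divided powers of $p$. If $b$ is a section of $\calO_X$ killed by $p$, and $\tilde b$ is a lift of $b$ to a pd-thickening with divided powers $\delta_j$, then
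\[ \kappa(b) = \delta_p(p\tilde b) - \frac{p^p}{p!}\,\tilde b^{\,p} \]
does not depend on the lift. This defines a map $\kappa:\calO_X[p] \to \mathcal{H}^0(\Cr^0_{X/S})$.

\begin{theorem*}[see Theorem \ref{thm:criterion}]
Let $M$ be any fs monoid, and let $X \to S$ be lci. Then $\comp$ is an isomorphism if and only if $X \to S$ is of Cartier type modulo $p$ and $\kappa=0$.
\end{theorem*}

The map $\kappa$ vanishes if $\Tor_1^A(\calO_X,A/p)=0$, which holds if $X$ is flat over $\Z/p^n$ or over $A$. When $\kappa=0$, the factor $q$ can be omitted from the first theorem. The Cartier type condition is in fact necessary for every morphism of finite type, lci or not (Theorem \ref{thm:necessary}). Computing $\kappa$ answers the question about flatness.

\begin{theorem*}[see Theorem \ref{thm:range}]
The map $\comp$ is an isomorphism for all lci morphisms of $\Z/p^n$-schemes of codimension $\leq c$ if and only if $n=1$, or $c=0$, or $c=1$ and $n<p$.
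\end{theorem*}

Finally, the factor $\pi^{p-1}$ does not depend on $n$, so it passes to the $p$-adic limit.

\begin{theorem*}[see Corollary \ref{cor:padic}]
Let $K$ be a $p$-adic field with uniformiser $\pi$. Let $X$ be a regular flat $\calO_K$-scheme of finite type whose special fibre has normal crossings, with arbitrary multiplicities. Then the map from $p$-adic log derived de Rham cohomology of $X/\calO_K$ to log crystalline cohomology has an inverse up to $\pi^{p-1}$.
\end{theorem*}

\subsection{Earlier work}

After Hodge completion, the comparison for lci maps goes back to Illusie \cite[\S VIII.2.2]{Ill}. Bhatt's theorem was extended to quasiregular semiperfect rings by Bhatt, Morrow and Scholze \cite[\S 8]{BMS}, and to quasisyntomic algebras over a pd-base by Mao \cite{Mao}; these algebras are flat over the base by definition. In the logarithmic setting, the comparison for log smooth maps of Cartier type also appears in the work of Binda and Saito \cite{BS}.

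The closest results to ours are Mao's. He identifies the derived de Rham complex of a surjection with an animated pd-envelope, and shows that this envelope is classical for a Koszul-regular ideal in any ring \cite[Proposition 3.72]{Mao}. So for ordinary lci maps, the isomorphism $\dR \simeq \Cr^0$ is essentially due to him, and \S\ref{sec:quot} only recalls the part of his theory that we need. The new points concerning flatness are the analysis of $\Cr^0 \to \Cr$, the bound on its kernel, and the examples. The elements $\epsilon_j$ of \S\ref{sec:flat} are modelled on Bhatt's computation of the $p$-adic derived de Rham cohomology of $\Z_p \to \F_p$ \cite[Corollary 8.6]{Bha}. That computation does not decide the question above, since $\Z/p^n \to \F_p$ is not lci for $n \geq 2$.

We also use the Katz--Oda filtration, as in \cite{GL} and \cite{Mao}, and Kato's construction of charts \cite[\S 3]{Kat}. Lemma \ref{lem:integral} is a variant of results on saturated morphisms in \cite{Tsu} and \cite[Appendix]{IKN}.

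\subsection{Outline}

Surjections are treated in \S\ref{sec:quot}, and maps of monoid algebras in \S\ref{sec:monoid}. The factor $\pi^{p-1}$ comes from the grading available in the latter case. In \S\ref{sec:log} we combine the two cases to compare $\dR$ with $\Cr^0$, and prove that Cartier type is necessary. The map $\Cr^0 \to \Cr$ is studied in \S\ref{sec:flat}. The theorems above are assembled in \S\ref{sec:main}.

\subsection{Notation and conventions}
\label{ss:notation}

Put $\Lambda=\Z/p^n$. Rings and schemes are over $\Lambda$ unless we say otherwise. Divided powers are written $\delta_j$, and $\gamma_j$ is the number $p^j/j! \in \Z_{(p)}$; it is divisible by $p$ for $j \geq 1$. A \emph{pd-envelope} is formed without any compatibility condition unless one is mentioned. A map $u$ in a derived category has an \emph{inverse up to $a$} if there is a map $v$ such that $uv$ and $vu$ are multiplication by $a$.

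Monoids are commutative and written additively, $e^w$ is the monomial attached to $w$, and $N^\times$ is the group of units of $N$. Saturated monoids are integral by definition. We fix $S=\Spec(A)$ with an fs chart $M \to A$, and $X$ is always an fs log scheme locally of finite type over $S$. Sheaves and stalks are taken in the \'etale topology.

The complexes $\Cr$ and $\Cr^0$ are Kato's log crystalline cohomology \cite[\S\S 5--6]{Kat} for the pd-ideals $(p)$ and $(0)$ of the base. Given a strict closed immersion into a log smooth $S$-scheme, they are computed by the log de Rham complex of the pd-envelope, formed respectively with and without compatibility with $(p)$. We use the same notation for maps of integral prelog rings that need not be fine (see \cite[\S 1]{Bei}); these complexes commute with filtered colimits. The construction of \cite[Propositions 3.25 and 7.18]{Bha} works for either pd-ideal, and factors $\comp$ through natural maps of $E_\infty$-algebras
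\[ \dR \xrightarrow{\ \comp^0\ } \Cr^0 \xrightarrow{\ \rho\ } \Cr. \]

We use the following properties of $\dR_f$, for a map $f$ of possibly simplicial prelog $\Lambda$-algebras.
\begin{enumerate}
\item[(a)] It commutes with filtered colimits and geometric realisations, and satisfies derived base change and the K\"unneth formula \cite[\S 2 and \S 6]{Bha}.
\item[(b)] It is unchanged if integral prelog structures are replaced by the associated log structures, or if the source is replaced by an ind-\'etale algebra through which $f$ factors. It lies in $D^{\leq d}$ if $\Omega^1_f$ is generated by $d$ elements. These facts follow from the conjugate filtration on $\dR_f \otimes^\LL_\Lambda \F_p$; see \cite[Proposition 7.4, Corollaries 7.5 and 7.7]{Bha}.
\item[(c)] For a set of variables $t$, the map $\comp^0$ identifies $\dR_{\Lambda/\Lambda[t]}$ with the pd-polynomial ring $\Lambda\langle t\rangle$. This is the basic case of \cite[Theorem 3.27]{Bha}.
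\end{enumerate}
A map in $D(\Lambda)$ is an isomorphism if it becomes one after $-\otimes^\LL_\Lambda \F_p$.

\section{The derived de Rham complex of a surjection}
\label{sec:quot}

In this section there are no log structures. We recall two results from \cite{Mao}, with short proofs adapted to the case where $p$ is nilpotent.

\begin{lemma}
\label{lem:perturb}
Let $g=(g_1,\dots,g_c)$ be a Koszul-regular sequence in a ring $R$. If each $g_i'-g_i$ is nilpotent, then $g'$ is Koszul-regular.
\end{lemma}
\begin{proof}
Let $K(g)$ be the Koszul complex. The local cohomology complex $\R\Gamma_g(R)$ depends only on the closed set $V(g)$, so it suffices to see that $g$ is Koszul-regular if and only if $\R\Gamma_g(R) \in D^{\geq c}$. One implication holds because $\R\Gamma_g(R)$ is the colimit of the $K(g_1^m,\dots,g_c^m)[-c]$, which are iterated extensions of copies of $K(g)[-c]$. The other holds because $K(g)[-c] \simeq \R\mathrm{Hom}(K(g),\R\Gamma_g(R))$.
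\end{proof}

\begin{proposition}
\label{prop:quot}
Let $R$ be a simplicial ring, let $\pi_0R \to B$ be a surjection of rings, and let $D$ be its pd-envelope.
\begin{enumerate}
\item The complex $\dR_{B/R}$ lies in $D^{\leq 0}$, and $\comp^0$ induces $H^0(\dR_{B/R}) \simeq D$.
\item If $R$ is discrete and $B=R/(g_1,\dots,g_c)$ with $g$ Koszul-regular, then
\[ \dR_{B/R} \simeq D = R\langle t_1,\dots,t_c\rangle/(t_1-g_1,\dots,t_c-g_c). \]
\end{enumerate}
\end{proposition}
\begin{proof}
Resolve the arrow $R \to B$ by a simplicial arrow $R_\bullet \to B_\bullet$ with terms of the form $\Lambda[x,t] \to \Lambda[x]$, for sets of variables $x$ and $t$. This is possible because such arrows projectively generate the surjections of simplicial rings \cite[\S 1.1]{Mao}. Let $(D_\bullet,J_\bullet)$ be the termwise pd-envelope. By (a) and (c), $\dR_{B/R} \simeq |D_\bullet|$, which lies in $D^{\leq 0}$.

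Since $\pi_1(B_\bullet)=0$, the map $\pi_0 J_\bullet \to \pi_0 D_\bullet$ is injective. Hence the kernel of $J_0 \to \pi_0D_\bullet$ is $d_1(\ker(d_0:J_1 \to J_0))$, which is stable under divided powers. So $\pi_0D_\bullet \to B$ is a pd-thickening. A map from $(\pi_0R,\ker(\pi_0R \to B))$ to a pd-ring extends uniquely to each $D_i$, and hence to $\pi_0D_\bullet$. This proves (1).

In case (2), base change gives $\dR_{B/R} \simeq R \otimes^\LL_{\Lambda[t]} \Lambda\langle t\rangle$, the Koszul complex of $t-g$ on $R\langle t\rangle$. The ring $R\langle t\rangle$ is free over $R$, and the $t_i$ are nilpotent because $p$ is. So this complex is discrete by Lemma \ref{lem:perturb}, and (1) applies.
\end{proof}

\section{Logarithmic derived de Rham cohomology of monoid algebras}
\label{sec:monoid}

We now study the comparison map for $\Lambda[M] \to \Lambda[N]$. Here it is graded, and can be computed one degree at a time.

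\begin{definition}
A monoid $N$ under $M$ is \emph{good} if $N$ is saturated, $M \to N$ is injective, and $G_N=N^\gp/M^\gp$ has no $p$-torsion. For such $N$, put
\[ N' = pN+M, \qquad N''=N \cap (pN^\gp+M^\gp), \qquad \Gamma(N)=\F_p[N] \otimes^\LL_{\F_p[M],\mathrm{Frob}} \F_p[M]. \]
Relative Frobenius is a map $\Gamma(N) \to \F_p[N'']$, whose image on $\pi_0$ is $\F_p[N']$. We write $\dR(N)$ and $\Omega(N)$ for the derived and the ordinary log de Rham complex of $(\Lambda[M],M) \to (\Lambda[N],N)$.
\end{definition}

Thus $\Omega(N)=\Lambda[N] \otimes \wedge^\bullet (G_N \otimes \Lambda)$, with $d(e^w\omega)=e^w\, w \wedge \omega$. A good monoid is a filtered union of finitely generated good monoids, and for these the map of log schemes is log smooth. Hence $\Omega(N)$ computes $\Cr^0$, and $\comp^0$ is the natural map $\dR(N) \to \Omega(N)$.

Let $N_\bullet \to N$ be the canonical free resolution under $M$. Then $(\Lambda[N_\bullet],N_\bullet)$ is a free resolution of $(\Lambda[N],N)$, and $G_{N_\bullet} \to G_N$ is a free resolution of abelian groups \cite[Propositions 4.3 and 4.4]{Bha}. So $\dR(N)=|\Omega(N_\bullet)|$. We grade this complex by $N$, using the maps $N_i \to N$.

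\begin{lemma}
\label{lem:cartier}
After $-\otimes^\LL_\Lambda\F_p$, the graded map $\dR(N) \to \Omega(N)$ becomes the tensor product over $\F_p$ of $\Gamma(N) \to \F_p[N'']$ with $\bigoplus_j \wedge^j(G_N/p)[-j]$. In particular,
\[ \big(\dR(N) \otimes^\LL_\Lambda \F_p\big) \otimes^\LL_{\Gamma(N)} \F_p[N''] \simeq \Omega(N) \otimes_\Lambda \F_p. \]
\end{lemma}
\begin{proof}
The part of $\Omega(N)/p$ of degree $w$ is $\wedge^\bullet(G_N/p)$ with differential $w \wedge -$. The differential is zero if $w \in N''$, and the complex is exact otherwise. So the inclusion of $\F_p[N''] \otimes \wedge^\bullet(G_N/p)$, with zero differential, is a quasi-isomorphism of differential graded algebras, and is natural in $N$. Apply this to $N_\bullet \to N$. For a free monoid $N_i$ under $M$ we have $\F_p[N_i'']=\Gamma(N_i)$, and so $|\F_p[N_\bullet'']|=\Gamma(N)$. Since $G_N$ has no $p$-torsion, $G_{N_\bullet}/p \to G_N/p$ is a homotopy equivalence of simplicial vector spaces, and it remains one on exterior powers.
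\end{proof}

\begin{proposition}
\label{prop:universal}
Let $M=\N^r$ and $\sigma=(1,\dots,1)$. Then $\dR(N) \to \Omega(N)$ has a $\dR(N)$-linear inverse up to $e^{(p-1)\sigma}$. This inverse is natural in the good monoid $N$ and in $n$.
\end{proposition}
\begin{proof}
Frobenius makes $\F_p[M]$ a free module over itself, with basis $e^j$ for $j \in \{0,\dots,p-1\}^r$. So $\Gamma(N)$ is discrete, with a basis indexed by the pairs $(v,j)$ with $v \in N$, and the pair $(v,j)$ maps to $e^{pv+j}$. Suppose $pv+j=pv_1+j_1$. Then $v-v_1 \in M^\gp$, because $G_N$ has no $p$-torsion. Hence $j=j_1$, and then $v=v_1$. Thus $\Gamma(N)=\F_p[N']$.

Let $W$ be the ideal $(p-1)\sigma+N$ of $N$, and let $w \in W \cap N''$. Write $w=pv+j$, with $v \in N^\gp$ and $j$ as above. Then $pv=w-j$ lies in $N$, so $v \in N$ by saturation. Therefore $W \cap N''=W \cap N'$.

Let $\dR(N)_W$ and $\Omega(N)_W$ be the sums of the graded pieces with degree in $W$. They come from differential graded ideals of $\Omega(N_\bullet)$ and $\Omega(N)$ that are functorial in $N$ and $n$. By Lemma \ref{lem:cartier}, the map $\dR(N)_W \to \Omega(N)_W$ is a quasi-isomorphism. The required inverse is
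\[ \Omega(N) \xrightarrow{\ e^{(p-1)\sigma}\ } \Omega(N)_W \xleftarrow{\ \simeq\ } \dR(N)_W \longrightarrow \dR(N). \qedhere \]
\end{proof}

The next lemma will let us change charts.

\begin{lemma}
\label{lem:chart}
Let $N \subset N_1$ be good monoids with $N/N^\times \simeq N_1/N_1^\times$. Then $\dR(N_1) \otimes^\LL_{\dR(N)} \Omega(N) \simeq \Omega(N_1)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cartier}, we must show that $\Gamma(N_1) \otimes^\LL_{\Gamma(N)} \F_p[N''] \simeq \F_p[N_1'']$. Let $u$ run through representatives in $N_1^\times$ of $N_1^\times/N^\times=N_1^\gp/N^\gp$. Then $N_1$ is the disjoint union of the sets $N+u$, so $\Gamma(N_1)$ is free over $\Gamma(N)$ on elements that map to the $e^{pu}$. It remains to see that $N_1''$ is the disjoint union of the sets $N''+pu$.

An element of $N_1''$ has the form $p(v+u)+m$ with $v \in N^\gp$ and $m \in M^\gp$. Then $pv+m$ lies in $N_1 \cap N^\gp=N$, and hence in $N''$. If $pu-pu_1 \in pN^\gp+M^\gp$, then $u-u_1 \in N^\gp$ because $G_{N_1}$ has no $p$-torsion. So the union is disjoint.
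\end{proof}

The definition of Cartier type includes integrality. We will need to know that this part is automatic.

\begin{lemma}
\label{lem:integral}
Let $N$ be good and finitely generated, and assume that $N'=N''$. Then $M \to N$ is integral, and $\dR(N) \to \Omega(N)$ is an isomorphism.
\end{lemma}
\begin{proof}
Inverting the face $M \cap N^\times$ of $M$ changes neither $N'$ nor $N''$, nor the question of integrality. So in proving integrality we may assume that $M^\times=M \cap N^\times$. Fix a homomorphism $h:N \to \N$ with $h^{-1}(0)=N^\times$.

Let $M_1=N \cap M^\gp$. The hypothesis and the absence of $p$-torsion in $G_N$ give $M_1=pM_1+M$. Induction on $h$ gives $M_1=M_1^\times+M$. Moreover $M_1^\times=pM_1^\times+M^\times$, so the finitely generated group $M_1^\times/M^\times$ is finite. It is then trivial, as $M$ is saturated. Hence $M_1=M$.

By induction on $a$, again because $G_N$ has no $p$-torsion, we have
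\begin{equation}
\label{eq:iterate}
N \cap (p^aN^\gp+M^\gp)=p^aN+M.
\end{equation}
Let $\Sigma$ be a non-empty fibre of $N \to G_N$. By Gordan's lemma it is finitely generated as a set with an action of $M_1=M$. Let $s_1,\dots,s_k$ be a minimal set of generators, and suppose that $k \geq 2$. By \eqref{eq:iterate}, the element $(p^a-1)s_1+s_2$ lies in $p^av+M$ for some $v \in N$. Then $v \in \Sigma$, and we may take $v=s_j$ for some $j$ depending on $a$. Thus
\[ s_2-s_1+p^a(s_1-s_j) \in M. \]
Some $j$ occurs for infinitely many $a$. For this $j$, the element $s_1-s_j$ lies in the real cone spanned by $M$, and hence in $M$. Minimality forces $j=1$. But then $s_2-s_1 \in M$, which is a contradiction. So every fibre is a translate of $M$. It follows that $M \to N$ is integral and that $\Z[M] \to \Z[N]$ is flat.

Consequently $\Gamma(N)$ is the monoid algebra of the pushout of $N$ along $p:M \to M$, and this pushout is an integral monoid. Its group injects into $N^\gp$, as $G_N$ has no $p$-torsion. So $\Gamma(N)=\F_p[N']=\F_p[N'']$, and Lemma \ref{lem:cartier} applies.
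\end{proof}

\section{Comparison with log crystalline cohomology}
\label{sec:log}

This section compares $\dR_{X/S}$ with $\Cr^0_{X/S}$, by reduction to the two cases already treated. Flatness plays no role here.

\subsection{Lci morphisms}

\begin{definition}
\label{def:lci}
We say that $X \to S$ is \emph{lci} if, \'etale locally, $X=\Spec(B)$ has a chart by a finitely generated good monoid $N$, and $B$ is the quotient of a smooth $A \otimes_{\Z[M]} \Z[N]$-algebra by a Koszul-regular sequence. It is \emph{of codimension $\leq c$} if these sequences can be chosen of length $\leq c$. It is \emph{Tor-independent} if the charts can be chosen with $\Tor_i^{\Z[M]}(A,\Z[N])=0$ for $i>0$.
\end{definition}

By \cite[Theorem 3.5]{Kat}, the lci morphisms are those that locally admit a strict Koszul-regular closed immersion into a log smooth $S$-scheme.

Let $x$ be a geometric point of $X$, and put $\overline{\calM}_x=\calM_{X,x}/\calO_{X,x}^\times$. A \emph{chart at $x$} is a good monoid $N$ with a map $N \to \calM_{X,x}$ under $M$ that induces $N/N^\times \simeq \overline{\calM}_x$. A chart as in Definition \ref{def:lci} gives a chart at $x$ on inverting the elements that are units at $x$. If $X \to S$ is integral, then $M \to N$ is integral for every chart at $x$, so $\Z[M] \to \Z[N]$ is flat \cite[Proposition 4.1]{Kat}. Hence integral lci morphisms are Tor-independent.

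Recall that a morphism in characteristic $p$ is of Cartier type if it is integral and its relative Frobenius is exact \cite[Definition 4.8]{Kat}. Both conditions are checked on stalks. For a finitely generated chart $N$ at $x$, they say that $M \to N$ is integral and that $N'=N''$. By Lemma \ref{lem:integral}, therefore,
\begin{equation}
\label{eq:cartier}
X \to S \text{ is of Cartier type modulo $p$ at } x \quad \Longleftrightarrow \quad N'=N''.
\end{equation}

\begin{construction}
Let $f:(A,M) \to (B,N)$ be a map of prelog rings with $N$ good. Put
\[ E_f=\dR_f \otimes^\LL_{\dR(N)} \Omega(N). \]
Since $\comp^0$ is natural and multiplicative, it factors as $\dR_f \to E_f \to \Cr^0_f$.
\end{construction}

The second of these maps can be described without reference to log structures.

\begin{lemma}
\label{lem:filtration}
Assume that $N$ is finitely generated. Let $P=A \otimes_{\Lambda[M]} \Lambda[N][y_1,\dots,y_m]$, let $P^\LL$ be the corresponding derived tensor product, and choose images of the $y_j$ in $B$. Put $V=(G_N \otimes \Lambda) \oplus \bigoplus_j \Lambda\, dy_j$. Then $E_f \to \Cr^0_f$ underlies a map of finitely filtered complexes whose $j$-th graded piece is
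\[ \big(\dR_{B/P^\LL} \to \Cr^0_{B/P}\big) \otimes_\Lambda \wedge^j V[-j]. \]
\end{lemma}
\begin{proof}
Choose a resolution $A_\bullet \to A$ by polynomial $\Lambda[M]$-algebras. Then $P_\bullet=A_\bullet \otimes_{\Lambda[M]} \Lambda[N][y]$ represents $P^\LL$. Choose a resolution $F_\bullet \to B$ by polynomial $P_\bullet$-algebras, and let $f_i$ be the map $(A_i,M) \to (F_i,N)$. By (a), we have $E_f=|E_{f_\bullet}|$. If $F_i=P_i[z]$, then (a) also gives
\[ \dR_{f_i} \simeq A_i \otimes_{\Lambda[M]} \dR(N) \otimes_\Lambda \Omega^\bullet_{\Lambda[y,z]/\Lambda}. \]
So $E_{f_i} \to \Cr^0_{f_i}=\Omega^\bullet_{f_i}$ is an isomorphism.

Let $D_i$ be the pd-envelope of the surjection $A \otimes_{A_i} F_i \to B$. Each complex $D_i \otimes_{F_i} \Omega^\bullet_{f_i}$ computes $\Cr^0_f$. Hence $E_f \to \Cr^0_f$ is the realisation of $\Omega^\bullet_{f_\bullet} \to D_\bullet \otimes_{F_\bullet} \Omega^\bullet_{f_\bullet}$. Filter both sides by the powers of the differential graded ideal generated by $V$. The $j$-th graded piece is
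\[ \big(\Omega^\bullet_{F_\bullet/P_\bullet} \to D_\bullet \otimes_{F_\bullet} \Omega^\bullet_{F_\bullet/P_\bullet}\big) \otimes_\Lambda \wedge^jV[-j], \]
and the map in parentheses realises to $\dR_{B/P^\LL} \to \Cr^0_{B/P}$.
\end{proof}

\begin{theorem}
\label{thm:comp0}
Let $X \to S$ be lci.
\begin{enumerate}
\item If $X \to S$ is of Cartier type modulo $p$, then $\comp^0:\dR_{X/S} \to \Cr^0_{X/S}$ is an isomorphism.
\item If $M=\N^r$ and $X \to S$ is Tor-independent, then $\comp^0$ has an inverse up to $\pi^{p-1}$ in the derived category of sheaves of $A$-modules, where $\pi \in A$ is the image of $(1,\dots,1)$. This inverse is natural in $X$ and in $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a geometric point $x$, and let $N$ be a chart at $x$ obtained from Definition \ref{def:lci}. In both cases we may assume that $A$ and $\Z[N]$ are Tor-independent. On a small affine \'etale neighbourhood $\Spec(B)$ of $x$, the map $A \otimes_{\Z[M]} \Z[N] \to B$ is lci. After shrinking, $B$ is therefore the quotient of a polynomial algebra $P$ as in Lemma \ref{lem:filtration} by a Koszul-regular sequence. Since $P^\LL=P$, Lemma \ref{lem:filtration} and Proposition \ref{prop:quot}(2) show that $E_f \simeq \Cr^0_f$. Passing to the limit, we obtain
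\begin{equation}
\label{eq:stalk}
E_f \simeq \Cr^0_{X/S,x} \quad \text{for} \quad f:(A,M) \to (\calO_{X,x},N).
\end{equation}
In case (1), we have $\dR_f \simeq E_f$ by \eqref{eq:cartier} and Lemma \ref{lem:integral}. This proves (1).

For (2), we first note that \eqref{eq:stalk} holds for every chart $N_1$ at $x$. Indeed, by (b) and Lemma \ref{lem:chart}, the complex $E_f$ does not change when a chart at $x$ is enlarged. Both $N$ and $N_1$ embed in a third chart at $x$, namely the preimage of $\calM_{X,x}$ in $N^\gp \oplus_{M^\gp} N_1^\gp$.

Now we choose charts functorially. For $U$ affine and \'etale over $X$, let $N(U)$ be the preimage of $\calM_X(U)$ under
\[ M^\gp \oplus \Z^{(\calM_X(U))} \to \calM_X(U)^\gp. \]
This is a presheaf of good monoids, and its stalk at any $x$ is a chart at $x$. Let $f(U)$ be the map $(A,M) \to (\calO_X(U),N(U))$. By (b) and \eqref{eq:stalk}, the map of presheaves $\dR_{f(U)} \to E_{f(U)}$ sheafifies to $\comp^0$. It is obtained from $\dR(N(U)) \to \Omega(N(U))$ by extension of scalars. So Proposition \ref{prop:universal} provides a natural inverse up to $\pi^{p-1}$.
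\end{proof}

\begin{example}[The exponent $p-1$ is optimal]
\label{ex:kummer}
Let $M=\N$, and let $\ell>p$ be prime to $p$. Let $N=\N$, with $M \to N$ multiplication by $\ell$, and put $B=A[t]/(t^\ell-\pi)$. The resulting morphism is log \'etale, and both versions of its crystalline cohomology equal $B$.

By Lemma \ref{lem:cartier} and the equality $\Gamma(N)=\F_p[N']$, the complex $\dR(N)$ is the subring $\Lambda[t^p,t^\ell]$ of $\Lambda[t]$. This subring is free over $\Lambda[t^\ell]$ on the monomials $t^{pi}$ with $0 \leq i<\ell$. By base change, the cokernel of $H^0(\comp)$ is
\[ \bigoplus_{i=0}^{\ell-1} A/\pi^{\lfloor pi/\ell \rfloor}. \]
The last summand is $A/\pi^{p-1}$. For $A=\Z/p^n$ with $\pi=p$ and $n \geq p-1$, no smaller power of $\pi$ kills it.
\end{example}

\subsection{Necessity of the Cartier type condition}

The failure of Cartier type can always be seen in the top cohomological degree.

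\begin{theorem}
\label{thm:necessary}
Let $X$ be any fs log scheme locally of finite type over $S$. If $\comp$ is surjective on cohomology sheaves, then $X \to S$ is of Cartier type modulo $p$.
\end{theorem}
\begin{proof}
Fix a geometric point $x$. Let $B=\calO_{X,x}$, let $k$ be its residue field, and put $d=\dim_k(\Omega^1_{X/S} \otimes k)$.

\emph{Step 1: a minimal chart.} We follow the proof of \cite[Theorem 3.5]{Kat}. Choose $d$ elements of $\calM_{X,x}$ whose logarithmic differentials form a basis of $\Omega^1_{X/S} \otimes k$. They define a map $M^\gp \oplus \Z^d \to \calM_{X,x}^\gp$. Since $\Omega^1_{X/S} \otimes k$ surjects onto $(\overline{\calM}_x^\gp/M^\gp) \otimes k$, the induced map to $\overline{\calM}_x^\gp$ has finite cokernel of order prime to $p$. Units of $B$ have roots of all orders prime to $p$. So the map extends to a group that contains $M^\gp \oplus \Z^d$ with finite index prime to $p$, and that surjects onto $\overline{\calM}_x^\gp$.

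Let $N$ be the preimage of $\calM_{X,x}$ in this group. It is a finitely generated chart at $x$, and
\begin{equation}
\label{eq:minimal}
G_N \otimes k \simeq \Omega^1_{X/S} \otimes k.
\end{equation}
Hence $X$ is unramified at $x$ over $P_0=A \otimes_{\Z[M]} \Z[N]$. If $P$ is the strict henselisation of $P_0$ at $x$, then $B=P/I$ for an ideal $I$. By \eqref{eq:cartier}, we must show that $N'=N''$.

\emph{Step 2: the top cohomology.} Let $f$ be the map $(A,M) \to (B,N)$. Computed with the embedding $P \to B$, the complex $\Cr_f$ lies in degrees $[0,d]$. It surjects termwise onto the corresponding complex for the ordinary reduction of $f$ modulo $p$. So surjectivity of $H^d(\comp)$ passes to this reduction, and we may assume that $n=1$. Then $\Cr_f=\Cr^0_f=D \otimes \wedge^\bullet(G_N/p)$, where $D$ is the pd-envelope of $P \to B$.

Apply Lemma \ref{lem:filtration} with $m=0$. By (b) and Proposition \ref{prop:quot}(1), the fibre of $\dR_{B/P_0^\LL} \to \Cr^0_{B/P_0}=D$ lies in $D^{\leq -1}$. So the fibre of $E_f \to \Cr_f$ lies in $D^{\leq d-1}$, and $H^d(E_f) \simeq H^d(\Cr_f)$. On the other hand, $E_f=\dR_f \otimes^\LL_{\Gamma(N)} \F_p[N'']$ by Lemma \ref{lem:cartier}, and $\dR_f \in D^{\leq d}$ by (b). Writing $H=H^d(\dR_f)$ and $\Gamma=\pi_0\Gamma(N)$, we get
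\begin{equation}
\label{eq:top}
H^d(\Cr_f) \simeq H \otimes_\Gamma \F_p[N''].
\end{equation}
The cokernel of $H^d(\comp)$ is thus $H \otimes_\Gamma Q$, where $Q=\F_p[N'']/\F_p[N']$. It vanishes by hypothesis. Evaluation at $x$ gives maps $\Gamma \to \F_p[N''] \to k$, and we conclude that
\begin{equation}
\label{eq:product}
(H \otimes_\Gamma k) \otimes_k (Q \otimes_\Gamma k)=0.
\end{equation}

\emph{Step 3: $H \otimes_\Gamma k$ is non-zero.} Each linear form $\lambda:G_N \to \F_p$ gives a derivation $\partial_\lambda$ of $P$ and of $D$, with $\partial_\lambda e^w=\lambda(w)e^w$. We have $H^d(\Cr_f) \simeq D/\sum_\lambda \partial_\lambda D$. By \eqref{eq:top}, it suffices to construct a non-zero $\F_p[N'']$-linear map from this quotient to $k$.

Let $Y$ be the image of $N^\times$ in $G_N/p$, and let $C=k[Y]$ be its group algebra, with maximal ideal $\mathfrak{n}$. Define derivations of $C$ by $\partial_\lambda[v]=\lambda(v)[v]$. Define $P_0 \to C$ by the map $A \to k$ and the rule
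\[ e^w \mapsto e^w(x)\,[\overline{w}] \quad (w \in N^\times), \qquad e^w \mapsto 0 \quad (w \notin N^\times). \]
This lifts evaluation at $x$. Since $P$ is ind-\'etale over $P_0$, it extends to a map $P \to C$ commuting with every $\partial_\lambda$. If $g \in I$, then $g$ and all the $\partial_\lambda g$ vanish at $x$, by \eqref{eq:minimal}. On $\mathfrak{n}/\mathfrak{n}^2=Y \otimes k$, the derivation $\partial_\lambda$ induces the form $\lambda$. So $I$ maps into $\mathfrak{n}^2$.

Write $C=k[z_1,\dots,z_s]/(z_1^p,\dots,z_s^p)$, and view it as a subring of $k\langle z_1,\dots,z_s\rangle$. The ideal $\mathfrak{n}^2$ is stable under divided powers, since $\delta_j(uv)=u^j\delta_j(v)=0$ for $u,v \in \mathfrak{n}$ and $j \geq p$. Every $k$-derivation of $C$ extends to a pd-derivation of $k\langle z\rangle$. We therefore get a map $D \to C$ commuting with the $\partial_\lambda$, and hence a map
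\[ D\Big/\sum_\lambda \partial_\lambda D \longrightarrow C\Big/\sum_\lambda \partial_\lambda C=k \]
sending $1$ to $1$. It is $\F_p[N'']$-linear, because $e^w$ maps to the scalar $e^w(x)$ when $w \in N''$.

\emph{Step 4: conclusion.} By \eqref{eq:product} and Step 3, we have $Q \otimes_\Gamma k=0$. Suppose that $N' \neq N''$. Choose $h:N \to \N$ with $h^{-1}(0)=N^\times$, and choose $w \in N'' \smallsetminus N'$ with $h(w)$ minimal. The monoid $N' \cap N^\times$ is a group, as it contains $pN^\times$. Define $Q \to k$ by sending $e^{w+u}$ to $e^u(x)$ for $u \in N' \cap N^\times$, and all other monomials to $0$. By minimality, no such $w+u$ is the sum of an element of $N' \smallsetminus N^\times$ and an element of $N''$. So this non-zero map is $\Gamma$-linear, which is a contradiction.
\end{proof}

\section{The divided powers of $p$}
\label{sec:flat}

In this section we study the map $\rho:\Cr^0_{X/S} \to \Cr_{X/S}$. This is the only place where flatness matters.

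\subsection{The obstruction}

\begin{construction}
\label{cons:epsilon}
Let $b$ be a local section of $\calO_X[p]$. Let $(T,J,\delta)$ be a pd-thickening in the site defining $\Cr^0$, and let $\tilde b \in \calO_T$ lift $b$. Then $p\tilde b \in J$, so we can form the power series
\[ \epsilon(b)=\sum_{j \geq 0}\epsilon_j(b)s^j=\Big(\sum_{j \geq 0} \delta_j(p\tilde b)s^j\Big)\Big(\sum_{j \geq 0} \gamma_j\tilde b^{\,j}s^j\Big)^{-1}. \]
Both factors turn sums in $\tilde b$ into products. If $\tilde b \in J$, then $\delta_j(p\tilde b)=p^j\delta_j(\tilde b)=\gamma_j\tilde b^{\,j}$, and the series is $1$. So $\epsilon(b)$ does not depend on the lift, and each $\epsilon_j(b)$ is a section of $\mathcal{H}^0(\Cr^0_{X/S})$. Let $\calK$ be the ideal of the crystalline structure sheaf generated by all the $\epsilon_j(b)$ with $j \geq 1$.

Both series in parentheses have logarithmic derivative $p\tilde b$ with respect to $s$. So $d\epsilon(b)/ds=0$, that is,
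\begin{equation}
\label{eq:torsion}
j\,\epsilon_j(b)=0.
\end{equation}
Put $\theta_j=\delta_j(p\tilde b)-\gamma_j\tilde b^{\,j}$. Since $\epsilon(b)-1$ is a unit times $\sum_j \theta_js^j$, we have equalities of ideals
\begin{equation}
\label{eq:ideals}
(\epsilon_1(b),\dots,\epsilon_j(b))=(\theta_1,\dots,\theta_j).
\end{equation}
The $\theta_j$ vanish for $j<p$. We put $\kappa(b)=\epsilon_p(b)=\theta_p$.
\end{construction}

\begin{proposition}
\label{prop:kappa}
The map $\rho$ is obtained by applying $\R u_*$ to $\calO \to \calO/\calK$. It is an isomorphism if and only if $\kappa=0$.
\end{proposition}
\begin{proof}
A thickening $T$ is compatible with the divided powers of $p$ exactly when the two sets of divided powers agree on $J \cap p\calO_T$ \cite[3.16--3.17]{BO}. By \eqref{eq:ideals}, this means that $\calK_T=0$. The ideal $\calK_T$ is quasi-coherent, because $\epsilon(b+b_1)=\epsilon(b)\epsilon(b_1)$ and $\epsilon_j(ab)=\tilde a^j\epsilon_j(b)$. It lies in $J$, since $p$ divides $\gamma_j$ for $j \geq 1$.

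We check that $\calK_T$ is a sub-pd-ideal. Write $\theta_j=u-v$, where $u=\delta_j(p\tilde b)$ and $v=p\tilde b \cdot (\gamma_j/p)\tilde b^{\,j-1}$. Modulo $\calK_T$, we have
\[ \delta_i(u)=\frac{(ij)!}{i!\,(j!)^i}\,\delta_{ij}(p\tilde b) \equiv \frac{\gamma_j^i}{i!}\,\tilde b^{\,ij} \equiv (\gamma_j/p)^i\,\tilde b^{\,i(j-1)}\,\delta_i(p\tilde b)=\delta_i(v) \]
for all $i$. The addition formula then gives $\delta_i(u-v) \equiv \delta_i(v-v)=0$ for $i \geq 1$.

It follows that the closed subscheme $T_\gamma=V(\calK_T)$ is a compatible pd-thickening, and that $T \mapsto T_\gamma$ is right adjoint to the inclusion of the compatible site. Direct image along this inclusion sends a sheaf $\mathcal{F}$ to $T \mapsto \mathcal{F}(T_\gamma)$. This functor is exact, since $T$ and $T_\gamma$ have the same \'etale site, and it sends $\calO$ to $\calO/\calK$. This proves the first assertion.

In particular $\rho$ kills $\kappa(b)$, so $\kappa=0$ if $\rho$ is an isomorphism. Conversely, suppose that $\kappa=0$. The ideal $J \cap p\calO_T$ is stable under the divided powers of $p$, and the two $p$-th divided power operations agree on it. In a $\Z_{(p)}$-algebra, every divided power of an element $z$ is a universal polynomial in $z$ and its iterated $p$-th divided powers. So all the divided powers agree, and $\calK=0$.
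\end{proof}

\begin{remark}
\label{rmk:tor}
If $b$ has a lift killed by $p$, then $\epsilon(b)=1$. Hence $\kappa$ vanishes as soon as
\[ \Tor_1^A(\calO_X,A/p)=\calO_X[p]/A[p]\calO_X \]
does. This covers the case $n=1$, and the cases where $X$ is flat over $\Z/p^n$ or over $A$. It also covers all ordinary lci schemes over a noetherian ring $A$ such that $A/p$ is Cohen--Macaulay. Indeed, a regular sequence in a smooth $A$-algebra then stays regular modulo $p$, by counting codimensions.
\end{remark}

\subsection{A bound for the obstruction}

By \eqref{eq:torsion}, the ideal $\calK$ will be killed by a small power of $p$ if it is generated by the $\epsilon_j$ with $j$ small. For lci morphisms, this follows from the nilpotence of $p$.

\begin{proposition}
\label{prop:bound}
Let $X \to S$ be lci of codimension $\leq c$, and let $q \geq (p+1)cn$ be a power of $p$. Then $q\calK=0$, and $\rho$ has an inverse up to $q$. If $c=0$, or if $c=1$ and $n<p$, then $\calK=0$.
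\end{proposition}
\begin{proof}
If $q\calK=0$, then multiplication by $q$ on $\calO$ factors through $\calO/\calK$, and Proposition \ref{prop:kappa} gives the inverse. The remaining assertions are local. So write $X=\Spec(P/(g_1,\dots,g_c))$ as in Definition \ref{def:lci}, and let $D=P\langle t\rangle/(t-g)$ be the pd-envelope. A section of $\mathcal{H}^0(\Cr^0)$ is determined by its value in $D$. We may assume that $c \geq 1$, since for $c=0$ every $b$ is its own lift.

Let $\tilde b \in P$ lift $b$, and write $z=p\tilde b=\sum_i a_ig_i$. Then $z^n=0$. We claim that
\begin{equation}
\label{eq:nilpotent}
a_i^{(p+1)n}=0 \quad \text{in } D.
\end{equation}
It is enough to treat $i=1$. By Lemma \ref{lem:perturb}, the sequence $(t_2-g_2,\dots,t_c-g_c,g_1)$ is Koszul-regular in $P\langle t_2,\dots,t_c\rangle$. So $g_1$ is a non-zero-divisor in
\[ D_1=P\langle t_2,\dots,t_c\rangle/(t_2-g_2,\dots,t_c-g_c). \]
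The element $y=\sum_{i \geq 2}a_it_i$ satisfies $y^{pn}=(pn)!\,\delta_{pn}(y)=0$. In $D_1$ we have $a_1g_1=z-y$, and so $(a_1g_1)^{(p+1)n}=0$. Cancelling the power of $g_1$ and mapping $D_1$ to $D$ proves \eqref{eq:nilpotent}.

Now
\[ \delta_j(z)=\sum_{j_1+\dots+j_c=j}\ \prod_i a_i^{j_i}\,\delta_{j_i}(g_i) \]
vanishes for $j \geq q$, by \eqref{eq:nilpotent}. So $\theta_j=-\gamma_j\tilde b^{\,j}$ for these $j$. The $p$-adic valuation of $\gamma_j$ is $(j(p-2)+s_p(j))/(p-1)$, where $s_p$ is the sum of the digits in base $p$. As $s_p(q)=1$, the number $\gamma_q$ divides $\gamma_j$ for $j \geq q$. Hence $\theta_q$ divides $\theta_j$ for $j \geq q$. By \eqref{eq:ideals}, every $\epsilon_j(b)$ with $j \geq 1$ lies in the ideal $(\epsilon_1(b),\dots,\epsilon_q(b))$. This ideal is killed by $q$, by \eqref{eq:torsion}.

Finally, let $c=1$ and $n<p$. From $(a_1g_1)^n=0$ we get $a_1^n=0$, so $\delta_p(z)=a_1^p\delta_p(g_1)=0$. Also $\gamma_p$ is a multiple of $p^{p-1}$, which is zero. Thus $\kappa=0$, and hence $\calK=0$.
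\end{proof}

\subsection{Two examples}

Both examples are quotient maps $R \to B$ of finitely generated rings, with trivial log structures, such that $p=0$ in $B$. We may therefore take $b=1$. The comparison map is a surjection $D \to D/\calK_D$, where $D$ is the pd-envelope.

\begin{example}[Codimension one]
\label{ex:codim1}
Let
\[ R=\Z_{(p)}[x,y]/(xy-p,\,y^n), \qquad B=R/(x)=\F_p[y]/(y^n). \]
Then $p^n=0$ in $R$. In the domain $\Z_{(p)}[x,y]/(xy-p)$, the sequence $(x,y^n)$ is regular, and hence so is $(y^n,x)$. Thus $x$ is a non-zero-divisor in $R$, and
\[ D=\Z_{(p)}\langle x\rangle[y]/(xy-p,\,y^n). \]
Give $\delta_k(x)$ degree $k$ and $y$ degree $-1$. With $z=xy$, the part of $D$ of degree zero is
\[ D_0=\Z_{(p)}\langle z\rangle/\big(z-p,\ \delta_k(z) \text{ for } k \geq n\big), \]
and $\epsilon_j:=\epsilon_j(1)$ is the class of $(z-p)^j/j!$.

Suppose that $n \geq p$. Killing $\delta_k(z)$ for all $k \geq p$ gives a map $D_0 \to \Z_{(p)}[z]/(z-p,z^p)=\Z/p^p$. It sends $\kappa(1)=\delta_p(z)-\gamma_p$ to $-\gamma_p \neq 0$. So $\kappa \neq 0$.

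Now let $p$ be odd, and let $q \leq n/3$ be a power of $p$. The elements $(z-p)^j/j!$ form a basis of $\Z_{(p)}\langle z\rangle$. Consider the linear form to $\Z/q$ that extracts the coefficient of $(z-p)^q/q!$. It kills the multiples of $z-p$. For $k \geq n$ it sends $\delta_k(z)$ to $\gamma_{k-q}$, which has valuation at least $(k-q)/2 \geq q$ and so is zero in $\Z/q$. The form therefore factors through $D_0$, and $\epsilon_q$ has order exactly $q$.

Combining this with Proposition \ref{prop:bound}, we find that for odd $p$ the least power of $p$ that kills $\calK$ for all lci maps of codimension one lies between $n/(3p)$ and $p(p+1)n$.
\end{example}

\begin{example}[Codimension two, modulo $p^2$]
\label{ex:codim2}
Let $p$ be odd and $\Lambda=\Z/p^2$. Let $U$ be the complement of $V(x,y)$ in the spectrum of
\[ \Lambda[x,y,u,v]/(ux+vy-p). \]
It is the union of $\Spec(\Lambda[x,y^{\pm 1},w])$ and $\Spec(\Lambda[x^{\pm 1},y,w'])$, where $w=u/y$ and $w'=-v/x$. On the intersection, $w=w'+p/(xy)$. So $U$ is flat over $\Lambda[x,y]$, and
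\[ H^0(U,\calO/p)=\F_p[x,y,w], \qquad H^1(U,\calO/p)=\bigoplus_{i,j>0}\F_p[w]\,x^{-i}y^{-j}. \]
Up to sign, the boundary map of the sequence $0 \to \calO/p \to \calO \to \calO/p \to 0$ is
\begin{equation}
\label{eq:bockstein}
h \mapsto \frac{\partial h}{\partial w}(0,0,w)\,x^{-1}y^{-1}.
\end{equation}

Put $R=H^0(U,\calO)$ and $B=R/(x,y)$. Since $w^p=w'^p$, the ring $R$ contains $\Lambda[x,y,w^p]$, and the exact sequence above shows that it is finite over this subring. The element $x$ is a non-zero-divisor on $\calO_U$. Moreover $R/x$ embeds in $H^0(U,\calO/x)$, where $y$ is invertible. So $(x,y)$ is a regular sequence in $R$.

As $\gamma_p=0$ in $\Lambda$, we have $\kappa(1)=\delta_p(ux+vy)$. Killing $\delta_k(x)$ and $\delta_k(y)$ for $k \geq p$ gives a map $D \to R/(x^p,y^p)$. It sends $\kappa(1)$ to the class of
\[ \omega=\sum_{0<i<p}\frac{(ux)^i(vy)^{p-i}}{i!\,(p-i)!}. \]
Since $vy=p-ux$, this is the value at $Z=ux$ of the polynomial $(p^p-Z^p-(p-Z)^p)/p!$. By the binomial theorem and Wilson's theorem, that polynomial is congruent to $pZ^{p-1}$ modulo $p^2$. Hence $\omega=p(wxy)^{p-1}$.

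Suppose that $\omega \in (x^p,y^p)R$. Then the \v{C}ech cocycle $\omega/(xy)^p=p\,w^{p-1}x^{-1}y^{-1}$ is trivial in $H^1(U,\calO)$. So $w^{p-1}x^{-1}y^{-1}$ lies in the image of \eqref{eq:bockstein}. This is impossible, since $w^{p-1}$ is not a derivative in $\F_p[w]$. Therefore $\kappa \neq 0$.
\end{example}

\section{The comparison theorem}
\label{sec:main}

It remains to put the two halves of the factorisation $\comp=\rho \circ \comp^0$ together.

\begin{theorem}
\label{thm:main}
Let $M=\N^r$, and let $\pi \in A$ be the image of $(1,\dots,1)$. Let $X \to S$ be lci of codimension $\leq c$ and Tor-independent, for instance integral. Let $q \geq (p+1)cn$ be a power of $p$. Then
\[ \comp:\dR_{X/S} \to \Cr_{X/S} \]
has an inverse up to $q\pi^{p-1}$ in the derived category of sheaves of $A$-modules. The factor $q$ can be omitted if $\kappa=0$. The factor $\pi^{p-1}$ can be omitted if $X \to S$ is of Cartier type modulo $p$, and then $M$ may be any fs monoid.
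\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:comp0} to $\comp^0$, and Propositions \ref{prop:kappa} and \ref{prop:bound} to $\rho$.
\end{proof}

\begin{theorem}
\label{thm:criterion}
Let $X \to S$ be lci. Then $\comp$ is an isomorphism if and only if $X \to S$ is of Cartier type modulo $p$ and $\kappa=0$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:necessary}, we may assume in either direction that $X \to S$ is of Cartier type modulo $p$. Then $\comp^0$ is an isomorphism by Theorem \ref{thm:comp0}. By Proposition \ref{prop:kappa}, $\rho$ is an isomorphism if and only if $\kappa=0$.
\end{proof}

\begin{theorem}
\label{thm:range}
Fix $n \geq 1$ and $c \geq 0$. The map $\comp$ is an isomorphism for all lci morphisms of ordinary $\Z/p^n$-schemes of codimension $\leq c$ if and only if $n=1$, or $c=0$, or $c=1$ and $n<p$. In all other cases it fails for a regular closed immersion of affine schemes of finite type over $\Z/p^n$.
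\end{theorem}
\begin{proof}
The question is local on the base, and morphisms with trivial log structures are of Cartier type. So we must decide when $\kappa$ always vanishes. It does in the three listed cases, by Remark \ref{rmk:tor} and Proposition \ref{prop:bound}. Outside these cases, either $c \geq 1$ and $n \geq p$, or $c \geq 2$ and $2 \leq n<p$. Example \ref{ex:codim1} applies in the first situation. In the second, $p$ is odd, and Example \ref{ex:codim2} applies because a $\Z/p^2$-algebra is also a $\Z/p^n$-algebra.
\end{proof}

\begin{corollary}
\label{cor:padic}
Let $\calO_K$ be a discrete valuation ring of mixed characteristic $(0,p)$ with uniformiser $\pi$, and give $S=\Spec(\calO_K)$ its canonical log structure. Let $X$ be a regular scheme, flat and of finite type over $\calO_K$, with the log structure of a normal crossings divisor that contains the support of the special fibre. Write $X_n \to S_n$ for the reduction modulo $p^n$. Then
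\[ \R\lim_n \R\Gamma(X_n,\dR_{X_n/S_n}) \to \R\lim_n \R\Gamma(X_n,\Cr_{X_n/S_n}) \]
has an inverse up to $\pi^{p-1}$. In particular, it is an isomorphism after inverting $p$.
\end{corollary}
\begin{proof}
\'Etale locally along the special fibre, write $\pi=u\,t_1^{a_1}\cdots t_m^{a_m}$, where $u$ is a unit and the $t_i$ define the branches of the divisor. The map $\N \to N=\N^m \oplus \Z$ sending $1$ to $(a_1,\dots,a_m,1)$ makes $N$ a good chart, and it is integral. The ring
\[ \calO_K \otimes_{\Z[\N]} \Z[N]=\calO_K[t_1,\dots,t_m,u^{\pm 1}]/(u\,t_1^{a_1}\cdots t_m^{a_m}-\pi) \]
is regular, so the regular scheme $X$ is lci over it. Both are flat over $\Z_{(p)}$, so this remains true modulo $p^n$. Thus $X_n \to S_n$ is lci and Tor-independent. By Remark \ref{rmk:tor} and Proposition \ref{prop:kappa}, the map $\rho$ is an isomorphism. The inverses given by Theorem \ref{thm:comp0}(2) are natural in $n$, so they pass to the limit.
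\end{proof}

\begin{remark}
Let $K$ be a finite extension of $\mathbf{Q}_p$, and let $W$ be the ring of Witt vectors of its residue field. The proof of Corollary \ref{cor:padic} also works over $W[x]$, with the log structure defined by $x$ and the map $x \mapsto \pi$. Apply it to $\Spec(\calO_L)$ for each finite extension $L/K$, take the colimit over $L$ modulo $p^n$, and then the limit over $n$. We find that the map from the derived de Rham period ring of \cite[Remark 9.25]{Bha} to $\widehat{A_{\mathrm{st}}}$ has an inverse up to $x^{p-1}$.
\end{remark}

\begin{thebibliography}{BMS}

\bibitem[Bei]{Bei} A.~Beilinson, \emph{On the crystalline period map}, Camb. J. Math. \textbf{1} (2013), 1--51.

\bibitem[BO]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[Bha]{Bha} B.~Bhatt, \emph{$p$-adic derived de Rham cohomology}, arXiv:1204.6560.

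\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

\bibitem[BS]{BS} F.~Binda and S.~Saito, \emph{An integral Hyodo--Kato isomorphism}, arXiv:2609.00723.

\bibitem[GL]{GL} H.~Guo and S.~Li, \emph{Period sheaves via derived de Rham cohomology}, Compos. Math. \textbf{157} (2021), 2377--2406.

\bibitem[Ill]{Ill} L.~Illusie, \emph{Complexe cotangent et d\'eformations II}, Lecture Notes in Math. \textbf{283}, Springer, 1972.

\bibitem[IKN]{IKN} L.~Illusie, K.~Kato and C.~Nakayama, \emph{Quasi-unipotent logarithmic Riemann--Hilbert correspondences}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005), 1--66.

\bibitem[Kat]{Kat} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins University Press, 1989, 191--224.

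\bibitem[Mao]{Mao} Z.~Mao, \emph{Revisiting derived crystalline cohomology}, arXiv:2107.02921.

\bibitem[Ols]{Ols} M.~Olsson, \emph{The logarithmic cotangent complex}, Math. Ann. \textbf{333} (2005), 859--931.

\bibitem[Tsu]{Tsu} T.~Tsuji, \emph{Saturated morphisms of logarithmic schemes}, Tunis. J. Math. \textbf{1} (2019), 185--220.

\end{thebibliography}

\end{document}
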